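\documentclass[12pt]{article}

\usepackage[totalheight = 23cm, totalwidth = 17cm]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\mpl}{m_{\rm Pl}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calR}{{\cal R}}

\begin{document}

\title{Power spectrum with a time-dependent heavy field:\\ all orders in derivatives and exact solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

We study the curvature perturbation coupled to a heavy isocurvature mode when the turning rate and the heavy mass $M$ depend on time. We show that, to all orders in $H/M$ and without slow-roll or weak coupling approximations, the higher derivative corrections to the quadratic action amount to a single momentum-dependent speed of sound. We give a recursion for it and solve the recursion explicitly through next-to-next-to-leading order. For any smooth turn of finite duration, we prove that the $n$-th order theory gives the two-field power spectrum with relative error $\calO\left[(H/M)^{2n+2}\right]$. We then solve the two-field system exactly for a four-parameter family of time-dependent masses and turning rates. For a smooth step of arbitrary height in the speed of sound, this gives the scale-dependent spectrum in closed form at any $H/M$.

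\end{abstract}

\newpage

\section{Introduction}
\label{sec:intro}

Inflation~\cite{inflation} traces the structure of the universe back to vacuum fluctuations, and so makes cosmological data sensitive to very high energies. Its microscopic realizations usually contain fields much heavier than the Hubble parameter $H$, whose effects are naturally described by effective field theory (EFT)~\cite{EFT}. When the background trajectory turns at a rate $\dot\theta$, an isocurvature mode of mass $M$ lowers the speed of sound of the curvature perturbation $\calR$ according to $c_s^{-2}=1+4\dot\theta^2/M^2$~\cite{soundspeed}. A time variation of $\dot\theta$ or $M$ then leaves features in the power spectrum $\calP_\calR$~\cite{features}.

This is the first term of a derivative expansion. Keeping the spatial gradients of the heavy field modifies the dispersion relation~\cite{dispersion}. Time derivatives are harder to include, since they raise the order of the equation of motion. Gong, Seo and Sypsas~\cite{GSS} treated them on a general background at next-to-leading order (NLO). They removed $\ddot\calR$ with the leading equation of motion, found three new coefficients of order $H^2/M^2$, and computed the change in $\calP_\calR$ to first order in these coefficients and in $c_s^{-2}-1$. They also stressed that this substitution fails at next-to-next-to-leading order (NNLO).

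Much more is now known when the parameters are constant. Huenupi, Mu\~noz, Palma and Sypsas~\cite{HMPS} solved the two-field system in de Sitter space at any mass and mixing. The solution was also obtained in Laplace space~\cite{Laplace} and extended to unequal sound speeds~\cite{unequal}, and its relation to the EFT at large mixing was analysed to all orders and beyond in~\cite{GLR}. Putti and Roest~\cite{PR} extended it to power-law inflation. All these spectra are pure powers of the wavenumber $k$. Ref.~\cite{PR} also solves a time-dependent turn, but only for an entropy mass tuned to $\sqrt2H$, where the equations decouple. A heavy mass squared linear in conformal time was studied in~\cite{Aoki}, with the mixing treated as a perturbation.

Here we obtain two results for time-dependent couplings, neither of which is perturbative in $c_s^{-2}-1$. The first extends the action of~\cite{GSS} to every order on an arbitrary background, with a proof of its accuracy: see \eqref{Seff} and \eqref{error}. It also corrects one NLO term of~\cite{GSS}. The second is an exact power spectrum, \eqref{Pfamily} and \eqref{Pstep}. To our knowledge it is the first for a smooth feature generated by a heavy field, and it contains the spectrum of~\cite{HMPS} as a limit.

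The article is organized as follows. In Section~\ref{sec:general} we eliminate the heavy field to all orders. In Section~\ref{sec:power} we bound the error in the power spectrum and work out the NLO and NNLO terms. In Section~\ref{sec:exact} we derive the exact solutions and compare them with the expansion. We conclude in Section~\ref{sec:conc}.

\section{General formalism}
\label{sec:general}

We start from the quadratic action for $\calR$ and the isocurvature perturbation $\calF$ used in~\cite{soundspeed,GSS},
\begin{equation}\label{S2}
S=\int d^4x\,a^3\left\{\epsilon\mpl^2\left[\dot\calR^2-\frac{(\nabla\calR)^2}{a^2}\right]+\frac12\left[\dot\calF^2-\frac{(\nabla\calF)^2}{a^2}-M^2\calF^2\right]-\frac{2\dot\theta\dot\phi_0}{H}\calF\dot\calR\right\} ,
\end{equation}
where $\epsilon=-\dot H/H^2=\dot\phi_0^2/(2\mpl^2H^2)$. We regard its coefficients as given smooth functions of time. With a prime denoting a derivative with respect to conformal time $\tau$, we define
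\begin{equation}
z=\frac{a\dot\phi_0}{H}\,,\quad U=z\left(\frac1z\right)'',\quad A=2a\dot\theta\,,\quad \mu^2=M^2+4\dot\theta^2\,,\quad b=a^2\mu^2\,.
\end{equation}
Thus $\mu=M/c_s$ is the entropy mass and $c_s^2=1-A^2/b$. In terms of $v=a\calF$, each Fourier mode has the Lagrangian
\begin{equation}
L=\frac12\left[(z\calR'-Av)^2-k^2z^2\calR^2+v'^2-\left(k^2+b-\frac{a''}{a}\right)v^2\right] .
\end{equation}

As in~\cite{PR}, we trade $\calR$ for its momentum, $z(z\calR'-Av)\equiv kzu$. The equation of motion of $\calR$ becomes
\begin{equation}\label{Ru}
\calR=-\frac{(zu)'}{kz^2}\,,
\end{equation}
so that $(u,u')$ is a canonical pair. Substituting \eqref{Ru} into $z\calR'=ku+Av$, and adding the equation for $v$, we have
\begin{equation}\label{uv}
u''+(k^2-U)u+kAv=0\,,\qquad v''+\left(k^2+b-\frac{a''}{a}\right)v+kAu=0\,.
\end{equation}
The same steps, applied to the single field action
\begin{equation}\label{Seff}
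S_\text{eff}=\int dt\int\frac{d^3k}{(2\pi)^3}\,a^3\epsilon\mpl^2\left[\frac{|\dot\calR_k|^2}{C(t,k^2)}-\frac{k^2}{a^2}|\calR_k|^2\right]
\end{equation}
with $kzy\equiv z^2\calR'/C$, give $\calR=-(zy)'/(kz^2)$ and
\begin{equation}\label{yeq}
y''+\Omega^2y=0\,,\qquad\Omega^2=k^2C-U\,.
\end{equation}
The leading EFT is \eqref{Seff} with $C=c_s^2$. We now show that all higher orders can be absorbed into $C$.

To count orders, we scale $\dot\theta\propto\Lambda$ and $M\propto\Lambda$ with $\Lambda\to\infty$, keeping their profiles, $a$, $z$ and $k$ fixed. Then $\Lambda\sim M/H$, $A\propto\Lambda$ and $b\propto\Lambda^2$, while $0<c_s(\tau)\le1$ is fixed and otherwise arbitrary. We avoid generating higher derivatives by looking directly for the slow solutions of \eqref{uv}. This idea is familiar from order reduction~\cite{reduction} and adiabatic theory~\cite{Nenciu}. We write
\begin{equation}\label{ansatz}
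u=p\,y\,,\qquad v=-k\left(g\,y+h\,y'\right) ,
\end{equation}
where $y$ is any solution of \eqref{yeq}, and $p$, $g$, $h$ and $C$ are to be determined. Setting to zero the coefficients of $y$ and $y'$ in the second equation of \eqref{uv} gives
\begin{align}
b\,g&=Ap-e\,g-g''+2\Omega^2h'+(\Omega^2)'h\,,\label{rec1}\\
b\,h&=-2g'-e\,h-h''\,,\label{rec2}
\end{align}
where $e\equiv k^2(1-C)+U-a''/a$. The first equation of \eqref{uv} gives
\begin{equation}\label{ucond}
2p'=k^2Ah\,,\qquad p''+k^2(1-C)p=k^2Ag\,.
\end{equation}

It may seem that $p$ requires an integration over time, which would make the theory non-local. However, \eqref{rec1} and \eqref{rec2} imply
\begin{equation}
\left(g^2+gh'-hg'+\Omega^2h^2\right)'=g\left(2g'+h''\right)-h\left[g''-2\Omega^2h'-(\Omega^2)'h\right]=-Aph\,.
\end{equation}
Hence both conditions \eqref{ucond} hold if
\begin{align}
p^2&=1-k^2\left(g^2+gh'-hg'+\Omega^2h^2\right) ,\label{rec3}\\
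C&=1-\frac{Ag}{p}+\frac{(Ah)'}{2p}\,.\label{rec4}
\end{align}
Equation \eqref{rec3} states that \eqref{ansatz} preserves the symplectic form, so $y$ is canonically normalized.

We solve these equations as formal series $p=\sum_jp_j$, $C=\sum_jC_j$, $g=\sum_jg_j$ and $h=\sum_jh_j$, with $p_j,C_j\propto\Lambda^{-2j}$ and $g_j,h_j\propto\Lambda^{-2j-1}$. The lowest order is
\begin{equation}\label{LO}
p_0=1\,,\qquad h_0=0\,,\qquad g_0=f\equiv\frac Ab\,,\qquad C_0=c_s^2\,.
\end{equation}
Suppose all orders below $j$ are known. Then \eqref{rec3} gives $p_j$, \eqref{rec2} gives $h_j$, \eqref{rec1} gives $g_j$ and \eqref{rec4} gives $C_j$, in this sequence. Each step involves only sums, products, derivatives and division by $b$.

The series therefore exist to all orders and are local in time. By induction $p_j$, $g_j$ and $C_j$ are polynomials in $k^2$ of degree at most $j$, and $h_j$ is one of degree at most $j-1$. On any interval where $\dot\theta=0$ we have $g=h=0$ and $p=C=1$ to all orders. Thus, before and after a turn, the field in \eqref{Seff} is the curvature perturbation itself.

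\section{Power spectrum to all orders in derivatives}
\label{sec:power}

So far the construction is formal, and it describes only half of the solutions of \eqref{uv}. We now prove that it determines the power spectrum.

Let $\dot\theta$ be smooth and supported in the interior of a finite interval $[\tau_1,\tau_2]$. Before the turn the fields are decoupled, and we take $\calR$ in its Bunch--Davies vacuum. For the heavy field we need only that the two-point functions of $(v,v')$ at $\tau_1$ grow at most as a power of $\Lambda$, as they do in its adiabatic vacuum. Let $\calP_\calR$ be the spectrum of \eqref{S2} at a fixed time after the turn, or after freezing. Let $\calP^{(n)}_\calR$ be that of \eqref{Seff} with $C=C_0+\dots+C_n$. We claim that, for every $n\ge0$,
\begin{equation}\label{error}
\calP_\calR(k)=\calP_\calR^{(n)}(k)\left[1+\calO\left(\Lambda^{-2n-2}\right)\right] ,
\end{equation}
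uniformly for $k$ in any compact subset of $(0,\infty)$.

We first show that errors are not amplified by the large coefficients in \eqref{uv}. Add sources $r_u$ and $r_v$ to the right hand sides, and define
\begin{equation}
E=|u'|^2+|v'|^2+(1+2k^2)|u|^2+b|v|^2+2kA\,{\rm Re}(u^*v)\,.
\end{equation}
Since $A^2\le b$, we have $E\ge|u'|^2+|v'|^2+|u|^2+b|v|^2/2$. The equations of motion give
\begin{align}
E'={}&2(1+k^2+U)\,{\rm Re}(u^*u')+2\left(\frac{a''}{a}-k^2\right){\rm Re}(v^*v')\nonumber\\
&+b'|v|^2+2kA'\,{\rm Re}(u^*v)+2\,{\rm Re}\left(r_u^*u'+r_v^*v'\right) .
\end{align}
On $[\tau_1,\tau_2]$ the functions $b'/b$, $A'/\sqrt b$ and $1/b$ are bounded uniformly in $\Lambda\ge1$. Therefore
\begin{equation}\label{energy}
E'\le KE+2\left(|r_u|+|r_v|\right)\sqrt E\,,
\end{equation}
with $K$ independent of $\Lambda$.

Next, write the exact evolution of $(u,u';v,v')$ from $\tau_1$ to $\tau_2$ in $2\times2$ blocks $T_{uu}$, $T_{uv}$, $T_{vu}$ and $T_{vv}$, where the second index labels the initial data. Truncate the four series at any order $J>n$, and let $S_J$ be the corresponding evolution matrix of \eqref{yeq}. The coefficient $\Omega^2$ is uniformly bounded, so $S_J$ is bounded and $S_J-S_n=\calO(\Lambda^{-2n-2})$. Moreover $\det S_J=1$.

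By construction, the truncated ansatz \eqref{ansatz} solves \eqref{uv} up to sources of order $\Lambda^{-2J-1}$. It equals $(y,y';0,0)$ at both $\tau_1$ and $\tau_2$. Applying \eqref{energy} and Gronwall's inequality to its difference from the exact solution with the same initial data, we find
\begin{equation}\label{blocks}
T_{uu}=S_J+\calO\left(\Lambda^{-2J-1}\right) ,\qquad T_{vu}=\calO\left(\Lambda^{-2J-1}\right) .
\end{equation}
Without sources, \eqref{energy} gives $T_{vv}=\calO(\Lambda)$. The remaining block is fixed by conservation of the symplectic form,
\begin{equation}
T_{uu}^T\,\Sigma\,T_{uv}+T_{vu}^T\,\Sigma\,T_{vv}=0\,,\qquad\Sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix} .
\end{equation}
Since $T_{uu}^{-1}$ is bounded at large $\Lambda$, we obtain $T_{uv}=\calO(\Lambda^{-2J})$.

Because $J$ is arbitrary, the initial heavy fluctuations contribute to $(u,u')$ at $\tau_2$ less than any power of $1/\Lambda$. The light ones evolve with $T_{uu}=S_n+\calO(\Lambda^{-2n-2})$. Finally, the later value of $\calR$ is a real linear combination of $u(\tau_2)$ and $u'(\tau_2)$, which is independent of $\Lambda$ and the same in both theories. It cannot vanish on a complex mode with non-zero Wronskian, so $\calP^{(n)}_\calR$ is bounded away from zero. This proves \eqref{error}.

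Let us now evaluate the first two corrections. We write $e_0$ and $\Omega_0^2$ for $e$ and $\Omega^2$ at $C=c_s^2$. At first order the recursion gives
\begin{equation}
p_1=-\frac{k^2f^2}{2}\,,\qquad h_1=-\frac{2f'}{b}\,,\qquad G\equiv\left(\frac gp\right)_1=-\frac{f''+e_0f}{b}\,,
\end{equation}
and $C_1=-AG+(Ah_1)'/2$, that is
\begin{equation}\label{C1}
C_1=\left[(1-c_s^2)k^2+U-\frac{a''}{a}\right]f^2-f'^2\,.
\end{equation}
With $\eta=\dot\epsilon/(H\epsilon)$ and $r=d\ln|\dot\theta/\mu^2|/dN$, where $N$ is the number of $e$-folds, this reads
\begin{align}\label{C1cosmic}
C_1=c_s^2(1-c_s^2)\frac{H^2}{M^2}\bigg[&(1-c_s^2)\frac{k^2}{a^2H^2}-(1-r)^2-2\nonumber\\
&+\epsilon+\left(1+\frac\eta2\right)\left(\epsilon+\frac\eta2\right)-\frac{\dot\eta}{2H}\bigg]\,.
\end{align}
The first term is the known quartic correction to the dispersion relation~\cite{dispersion,GSS}. At second order, \eqref{rec1} and \eqref{rec2} give
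\begin{align}
b\,(g/p)_2&=-G''-e_0G+k^2f\left(C_1+3f'^2+ff''\right)+2\Omega_0^2h_1'+(\Omega_0^2)'h_1\,,\\
b\,h_2&=-2G'+3k^2f^2f'-e_0h_1-h_1''\,.
\end{align}
Inserting these in $C_2=-A(g/p)_2+(Ah_2)'/2-p_1(Ah_1)'/2$, we obtain the complete NNLO correction on an arbitrary background,
\begin{equation}\label{C2}
C_2=k^2f^2\left(f'^2-C_1\right)+e_0fG-f'G'-2\Omega_0^2fh_1'-(\Omega_0^2)'fh_1-\frac12\left[f\left(h_1''+e_0h_1\right)\right]' .
\end{equation}

The NLO spectrum follows by treating $k^2C_1y^2/2$ as an interaction Hamiltonian. Let $y$ be the normalized vacuum mode of the leading theory, and $\calR_\infty$ its final curvature perturbation. The first order in-in formula and \eqref{error} give
\begin{equation}\label{PNLO}
\frac{\calP_\calR}{\calP_\calR^{(0)}}=1+2k^2\,{\rm Im}\left[\frac{\calR_\infty}{\calR_\infty^*}\int d\tau\,C_1\,y^{*2}\right]+\calO\left(\Lambda^{-4}\right) .
\end{equation}
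This holds however far $c_s$ departs from one.

To compare with~\cite{GSS}, take de Sitter space with constant $\epsilon$, so that $U=0$, and keep only order $\dot\theta^2$. The same in-in formula, expanded around $y=e^{-ik\tau}/\sqrt{2k}$, gives
\begin{equation}\label{weak}
\frac{\Delta\calP_\calR}{\calP_0}=k\int_{-\infty}^0d\tau\,\frac{4\dot\theta^2}{M^2}\left\{1+\frac{H^2}{M^2}\left[2+(1-r)^2\right]+\cdots\right\}\sin(2k|\tau|)\,,
\end{equation}
where $\calP_0=H^2/(8\pi^2\epsilon\mpl^2)$. At this order, and in units of $4\dot\theta^2H^2/M^4$, the coefficients of~\cite{GSS} are
\begin{equation}
c_0^2=9-3r-r^2-\frac{dr}{dN}-4m^2\,,\qquad c_2^2=2+5r+2r^2+\frac{dr}{dN}\,,
\end{equation}
with $m=\dot M/(HM)$. Both multiply $\sin(2k|\tau|)$ in their spectrum, and the remaining terms of their $c_2^2$ kernel contribute $-8-4r$ after integration by parts. The sum agrees with \eqref{weak}, except for $-4m^2$.

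This term comes from an operator ordering. With $X=\dot\theta\dot\phi_0\dot\calR/H$, expanding $(\Box-M^2)^{-1}$ produces $(X/M^2)\Box(X/M^2)$, whereas~\cite{GSS} uses $(X/M^4)\Box X$. Up to a total derivative, the latter equals the former minus $4\dot M^2X^2/M^6$. The term $-4m^2$ should therefore be dropped. It vanishes in the example of~\cite{GSS}, where $M$ is constant.

\section{Power spectrum without derivative expansion}
\label{sec:exact}

The estimate \eqref{error} says nothing when $M$ is comparable to $H$. We now solve \eqref{uv} exactly for a family of time-dependent couplings. We take $a=-1/(H\tau)$ with constant $H$ and $\epsilon$, so that $U=0$, and
\begin{equation}\label{family}
\dot\theta=\frac{\lambda H}{2}\,\sigma\,,\qquad
\mu^2=2H^2+\left(\frac14-\nu^2\right)H^2\sigma^2+\frac{2Hk_\star}{a}\,\sigma\,,\qquad
\sigma=\frac{1}{1+aH\tau_0}\,.
\end{equation}
The four real parameters are $\lambda>0$, $\nu^2$, $k_\star\ge0$ and $\tau_0\ge0$.

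For $\tau_0,k_\star>0$ the turn ends smoothly and $c_s\to1$ at both early and late times, so the speed of sound has a transient dip. For $\tau_0=0$ the turning rate is constant and $\mu^2$ relaxes to $\mu_0^2=(9/4-\nu^2)H^2$, which we then require to be positive. If also $M_0^2\equiv\mu_0^2-\lambda^2H^2>0$, this describes a step of arbitrary height,
\begin{equation}\label{step}
\frac{1}{c_s^2}=1+\frac{\lambda^2H^2}{2M_0^2}\left[1+\tanh\left(\frac{N-N_\star}{2}\right)\right] ,\qquad a(N_\star)=\frac{2Hk_\star}{M_0^2}\,.
\end{equation}
The field is heavy throughout the step when $M_0\gg H$.

In terms of $\xi=k(\tau_0-\tau)$ and $\gamma=k_\star/k$, the system \eqref{uv} becomes
\begin{equation}\label{coulomb}
\left(\partial_\xi^2+1\right)u+\frac\lambda\xi v=0\,,\qquad
\left(\partial_\xi^2+1+\frac{2\gamma}{\xi}+\frac{1/4-\nu^2}{\xi^2}\right)v+\frac\lambda\xi u=0\,.
\end{equation}
The matrix multiplying $1/\xi$ has orthogonal eigenvectors $(\lambda,q_\pm)$, with eigenvalues
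\begin{equation}
q_\pm=\gamma\pm D\,,\qquad D=\sqrt{\gamma^2+\lambda^2}\,.
\end{equation}
The two normalized Bunch--Davies modes are thus defined by
\begin{equation}\label{BD}
\begin{pmatrix}u_\pm\\v_\pm\end{pmatrix}\to\frac{e^{i\xi}(2\xi)^{iq_\pm/2}}{\sqrt{2k(\lambda^2+q_\pm^2)}}\begin{pmatrix}\lambda\\q_\pm\end{pmatrix}\qquad\text{as }\xi\to\infty\,.
\end{equation}

Unless $\nu^2=1/4$, no constant rotation decouples \eqref{coulomb}. We use a Laplace representation, as was done at $\gamma=0$ in~\cite{HMPS,Laplace}. The point is that the $\gamma$ term adds no singular point to the transformed equation. The first equation of \eqref{coulomb} is solved by
\begin{equation}\label{laplace}
u=\oint ds\,e^{i\xi(1+2s)}\frac{\Phi(s)}{s(1+s)}\,,\qquad v=\frac{4\xi}{\lambda}\oint ds\,e^{i\xi(1+2s)}\Phi(s)\,.
\end{equation}
The contour comes from $i\infty$, circles $s=0$ counterclockwise without enclosing $s=-1$, and returns to $i\infty$. For $\xi>0$ and polynomially bounded $\Phi$ there are no boundary terms. Then $\partial_\xi^2+1$ acts on the weight as $-4s(1+s)$, and $\xi$ acts as $(i/2)\partial_s$. The second equation of \eqref{coulomb}, multiplied by $\lambda\xi/4$, therefore holds if
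\begin{equation}
\partial_s\left[s(1+s)\partial_s\Phi\right]+i\gamma\,\partial_s\Phi+\left[\frac14-\nu^2+\frac{\lambda^2}{4s(1+s)}\right]\Phi=0\,.
\end{equation}
Put $\Phi=s^\alpha(1+s)^{-\alpha}F$. The pole terms cancel if $\alpha^2+i\gamma\alpha+\lambda^2/4=0$, that is for $\alpha_\pm=-iq_\pm/2$. What remains is the hypergeometric equation
\begin{equation}\label{hyp}
s(1+s)\,\partial_s^2F+(1\mp iD+2s)\,\partial_sF+\left(\frac14-\nu^2\right)F=0\,,
\end{equation}
whose solution regular at the origin is $F_\pm={}_2F_1\left(\frac12+\nu,\frac12-\nu;1\mp iD;-s\right)$. We obtain
\begin{align}
u_\pm&=\frac{\lambda\,e^{-\pi q_\pm/4}}{\sqrt{2k(\lambda^2+q_\pm^2)}}\,e^{i\xi}I_\pm(\xi)\,,\qquad v_\pm=-\frac\xi\lambda\left(\partial_\xi^2+1\right)u_\pm\,,\label{modes}\\
I_\pm(\xi)&=\frac{1}{\Gamma(\alpha_\pm)}\int_0^{i\infty}ds\,e^{2i\xi s}s^{\alpha_\pm-1}(1+s)^{-\alpha_\pm-1}F_\pm(s)\,.\label{I}
\end{align}
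Here $\int_0^{i\infty}$ means $(e^{2\pi i\alpha_\pm}-1)^{-1}\oint$ with initial phase $\arg s=\pi/2$. Equivalently, it is the continuation of the ordinary integral from ${\rm Re}\,\alpha_\pm>0$.

At large $\xi$, Watson's lemma for loop integrals~\cite{special} gives $I_\pm\to e^{\pi q_\pm/4}(2\xi)^{iq_\pm/2}$. Applied to \eqref{laplace}, it also gives $v_\pm/u_\pm\to2i\alpha_\pm/\lambda=q_\pm/\lambda$. Thus \eqref{modes} are precisely the modes \eqref{BD}.

From \eqref{Ru}, the spectrum is $\calP_\calR/\calP_0=2k\sum_\pm|u_\pm-\tau u_\pm'|^2$ at $\tau\to0$. For $\tau_0>0$ the modes are regular there. For $\tau_0=0$, the condition $\mu_0^2>0$ means $|{\rm Re}\,\nu|<3/2$. The weight in \eqref{I} falls as $|s|^{-5/2+|{\rm Re}\,\nu|}$, up to a logarithm, so it is integrable at infinity. Since $\xi s\,e^{2i\xi s}$ is bounded on the contour, dominated convergence shows that $I_\pm$ has a limit and that $\xi\partial_\xi I_\pm\to0$. In both cases,
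\begin{equation}\label{Pfamily}
\frac{\calP_\calR(k)}{\calP_0}=\sum_\pm\frac{\lambda^2e^{-\pi q_\pm/2}}{\lambda^2+q_\pm^2}\left|I_\pm(k\tau_0)\right|^2 .
\end{equation}

For $\tau_0=0$ the integral can be done. We rotate the contour to the positive real axis, set $T=s/(1+s)$ and use Pfaff's transformation to find
\begin{equation}
I_\pm(0)=\frac{1}{\Gamma(\alpha_\pm)}\int_0^1dT\,T^{\alpha_\pm-1}(1-T)^{\frac12+\nu}\,{}_2F_1\left(\tfrac12+\nu,\tfrac12+\nu\mp iD;1\mp iD;T\right) .
\end{equation}
Integrating the series term by term, we arrive at the exact spectrum of the step \eqref{step}:
\begin{equation}\label{Pstep}
\frac{\calP_\calR(k)}{\calP_0}=\sum_\pm\frac{\lambda^2e^{-\pi q_\pm/2}}{\lambda^2+q_\pm^2}
\left|\frac{\Gamma\left(\frac32+\nu\right)}{\Gamma\left(\frac32+\nu-\frac{iq_\pm}{2}\right)}\,
{}_3F_2\!\left(\begin{matrix}\frac12+\nu,\ \frac12+\nu\mp iD,\ -\frac{iq_\pm}{2}\\[2pt]1\mp iD,\ \frac32+\nu-\frac{iq_\pm}{2}\end{matrix};1\right)\right|^2 .
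\end{equation}
The lower parameters exceed the upper ones by $3/2-\nu$ in total, so the series converges absolutely. The scale dependence enters through $\gamma=k_\star/k$, and no expansion in $\lambda$ or $H/M$ has been made.

Two limits are immediate. For $k\gg k_\star$ we have $q_\pm\to\pm\lambda$ and $D\to\lambda$. The series becomes the one summed with Dixon's theorem in~\cite{HMPS}, and we recover their result
\begin{equation}\label{Pconst}
\frac{\calP_\calR}{\calP_0}\to\left|\frac{\Gamma\left(\frac34-\frac\nu2\right)\Gamma\left(\frac34+\frac\nu2\right)}{\Gamma\left(\frac34-\frac\nu2+\frac{i\lambda}2\right)\Gamma\left(\frac34+\frac\nu2+\frac{i\lambda}2\right)}\right|^2 .
\end{equation}
For $\nu=1/2$ we have $I_\pm(0)=1/\Gamma(1+\alpha_\pm)$. Each channel then contributes its weight $\lambda^2/(\lambda^2+q_\pm^2)$ times $(1-e^{-\pi q_\pm})/(\pi q_\pm)$, as expected for two decoupled Coulomb waves.

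The modes \eqref{modes} also give the response to small modulations $\delta\dot\theta$ and $\delta\mu^2$ of finite duration and arbitrary shape. Define $(W_u,W_v)=\sum_\pm u_\pm|_{\tau=0}\,(u_\pm^*,v_\pm^*)$. The interaction Hamiltonian is $2ka\,\delta\dot\theta\,uv+a^2\delta\mu^2v^2/2$, so to first order in the modulation
\begin{equation}\label{response}
\frac{\Delta\calP_\calR}{\calP_0}=4k\,{\rm Im}\int d\tau\left(4ka\,\delta\dot\theta\,W_uW_v+a^2\delta\mu^2\,W_v^2\right) .
\end{equation}
This kernel is exact in the background mixing and in $H/M$.

We close by comparing the exact spectra with \eqref{C1} and \eqref{C2}. The turns involved last forever, so \eqref{error} does not apply to them. The two comparisons below are therefore checks between formal expansions, and none of the results above relies on them.

The first tests $C_1$ with a varying mass. Take $\tau_0=0$ and $\delta\equiv1/(2\gamma)\to0$, keeping $q=-\lambda^2\delta$ and $\xi_0=\delta\,\mu_0^2/H^2$ fixed. This is the limit $\Lambda\to\infty$. With $\rho=\xi+\xi_0$ we have $c_s^2=1+q/\rho$ and $k^2f^2=-q\delta\,\xi^2/\rho^2$, so \eqref{C1} predicts
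\begin{equation}\label{C1step}
C_1=q\delta\left(\frac{q\xi^2}{\rho^3}+\frac{2}{\rho^2}+\frac{\xi_0^2}{\rho^4}\right) .
\end{equation}
On the exact side, to first order in $\delta$, we have $q_-=q+q^2\delta$ and $\lambda/(\lambda^2+q_-^2)^{1/2}=1+q\delta/2$, while \eqref{hyp} gives
\begin{equation}
F_-=e^{2i\xi_0s}\left\{1+4i\delta\left[(\xi_0q-1)s-\xi_0^2\left(s^2+\tfrac23s^3\right)+i\xi_0s(1+s)\right]\right\} .
\end{equation}
The exponential turns \eqref{modes} into a Coulomb wave $Y(\rho)$, obeying $(\partial_\rho^2+1+q_-/\rho)Y=0$. The polynomial acts on $Y$ through $1+2s\to-i\partial_\rho$. Up to a constant phase, the result is $u_-=(1-k^2f^2/2)\,y$, with
\begin{equation}
y=Y+\delta\left(\chi\,\partial_\rho Y-\tfrac12Y\partial_\rho\chi\right) ,\qquad\chi=2\xi_0q-2+\frac{2\xi_0^2}{3}-\frac{\xi_0^2q}{3\rho}\,.
\end{equation}
This is an infinitesimal reparametrization of $\rho$. Hence $y$ obeys \eqref{yeq} with
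\begin{equation}
C=1+\frac{q_-}{\rho}+\delta\left[-\frac{q\chi}{\rho^2}+2\left(1+\frac q\rho\right)\partial_\rho\chi+\frac12\partial_\rho^3\chi\right] ,
\end{equation}
which equals $c_s^2$ plus \eqref{C1step}. Both $p_1$ and $C_1$ are reproduced, with their full time dependence.

The second comparison tests $C_2$ for constant $\dot\theta$ and $M$. With $\beta=1-c_s^2$ and $x=-k\tau$, \eqref{C1} and \eqref{C2} give
\begin{equation}
C=c_s^2+\frac{\beta H^2}{\mu^2}\left(\beta x^2-3\right)+\frac{\beta H^4}{\mu^4}\left[-2\beta^2x^4+(8+6\beta)x^2-6\right]\equiv w_0+w_2x^2+w_4x^4\,.
\end{equation}
In the adiabatic vacuum, $Q=2k|y|^2$ is the non-oscillating solution of $2Q\,\partial_x^2Q-(\partial_xQ)^2+4CQ^2=4$, and $\calP_\calR/\calP_0=Q(0)$. Solving in powers of $x^2$ gives, to this order,
\begin{equation}
Q(0)^{-2}=w_0-\frac{w_2}{2w_0}+\frac{3w_4}{2w_0^2}-\frac{9w_2^2}{8w_0^3}\,,
\end{equation}
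and therefore
\begin{equation}
\ln\frac{\calP_\calR}{\calP_0}=-\ln c_s+\frac{H^2}{4\mu^2}\left(\frac1{c_s^4}+\frac4{c_s^2}-5\right)+\frac{H^4}{8\mu^4}\left(\frac5{c_s^8}+\frac4{c_s^6}+\frac4{c_s^4}-13\right)+\cdots .
\end{equation}
The same series follows from \eqref{Pconst} on using Stirling's expansion at large positive $\omega$,
\begin{equation}
\ln\left|\Gamma\left(\frac34+\frac{i\omega}{2}\right)\right|^2=\ln2\pi+\frac12\ln\frac\omega2-\frac{\pi\omega}{2}-\frac{1}{16\omega^2}-\frac{5}{128\omega^4}+\cdots ,
\end{equation}
at $\omega=|\nu|$ and $\omega=|\nu|\pm\lambda$, where $|\nu|^2=\mu^2/H^2-9/4$.

\section{Conclusions}
\label{sec:conc}

We have shown that a heavy isocurvature mode with time-dependent couplings affects the quadratic action of $\calR$, at every order in $H/M$, only through a local momentum-dependent speed of sound. Its square $C$ follows from the recursion \eqref{rec1}, \eqref{rec2}, \eqref{rec3} and \eqref{rec4}, in which higher time derivatives of $\calR$ never appear. The NLO and NNLO terms are \eqref{C1} and \eqref{C2}, and each further order improves the error bound on the power spectrum by a factor $H^2/M^2$. For the family \eqref{family} we have also found the spectrum exactly, in closed form in the case of a step.

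These results have definite limits. The error estimate is asymptotic at fixed $c_s(\tau)$ and $k$, and assumes a smooth turn of finite duration. It does not assert that the series converges, and it does not cover sudden turns or horizon crossing with a quadratic dispersion relation. The exact solutions have no restriction on $H/M$, but they assume a de Sitter background, and the width of the step is fixed. Since the exact mode functions are known, a natural next step is the bispectrum that accompanies these features at strong mixing.

\end{document}
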